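\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\G}{\Gamma}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\tM}{\widetilde M}
\newcommand{\ov}{\overline}
\newcommand{\oo}{\mathbf o}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1 --}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Mapping class groups of solenoids over hyperbolic manifolds}
\author{Claude}
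\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We calculate the mapping class group of every solenoid over a closed orientable hyperbolic surface or $3$-manifold, homogeneous or not. This solves a problem of Hurder and Lukina for these bases. For an arbitrary base we reduce their problem to isotopies of finite covers. Every metrizable profinite group is the mapping class group of a solenoidal surface, and so is $\Z$, whereas $\SL_3(\Z)$ is not. The examples are built from finite covers with one short geodesic and a prescribed finite quotient, which are constructed in the appendix.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{solenoid} over a closed connected manifold $M$ is the inverse limit $S$ of a tower
$$\cdots\to M_2\to M_1\to M_0=M$$
of connected finite covers of degree greater than one. It is locally the product of a ball and a Cantor set, and its path components are the \emph{leaves} of a minimal lamination \cite{McCord}. The tower is given by a chain $\G=\G_0>\G_1>\cdots$ in $\G=\pi_1(M)$. The \emph{mapping class group} $\Mod(S)$ is the group of isotopy classes of homeomorphisms of $S$, with the quotient topology. For $p\in S$, the \emph{pointed} group $\Mod(S,p)$ is defined with homeomorphisms and isotopies that fix $p$.

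Odden \cite{Odden} treated the limit of all finite covers of a hyperbolic surface. He identified its pointed group with the abstract commensurator of $\G$ and deduced the full group. Belk and Forrest \cite{BF} and Bering and Studenmund \cite{BS} described homotopy classes of maps of aspherical solenoids in algebraic terms. Hurder and Lukina recently asked for a model of $\Mod(S,p)$ and a calculation of $\Mod(S)$ for an arbitrary tower \cite[Problem 1.1]{HL}. They also asked for the image of the natural map $\chi$ from $\Mod(S,p)$ to the commensurator, and when $\chi$ is injective \cite[Problem 2.3]{HL}.

Their results concern a class of aspherical bases and assume a simply connected leaf. They describe the pointed group, and they calculate $\Mod(S)$ when $S$ is \emph{homogeneous}, that is, when $\Homeo(S)$ is transitive. For non-homogeneous $S$ they obtain an injection into $\Mod(S)$ of a twisted product of $\Mod(S,p)$ and the compact group of deck transformations \cite[Theorems 2.15, 2.16 and 2.18]{HL}.

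In this paper we calculate both groups for all towers over hyperbolic bases of dimension $2$ or $3$. Let $C$ be the abstract commensurator of $\G$. Let $L$ be the locally compact completion of $C$ in which the profinite completion $\hG$ is an open subgroup (see \S\ref{ss.comm}). The tower determines the compact subgroup
$$K=\bigcap_n\ov{\G_n}\le\hG.$$
We write $N_L(K)$ for its normalizer in $L$, and take $p$ to be the base point given by the chain.

\begin{maintheorem}\label{t.calc}
Let $S$ be any solenoid over a closed orientable hyperbolic manifold of dimension $2$ or $3$. There is an isomorphism of topological groups
$$\Mod(S)\cong N_L(K)/K.$$
The map $\chi\colon\Mod(S,p)\to C$ is injective, and its image is $C\cap N_L(K)$.
\end{maintheorem}

In particular $\Mod(S)$ is locally compact and totally disconnected. So it is also the quotient of $\Homeo(S)$ by its identity component, which is the definition used in \cite{HL}.

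The formula lets us prescribe the group. Every finite group is the isometry group of a closed hyperbolic manifold in each dimension \cite{Greenberg,Kojima,BL}. For solenoids we can prescribe a profinite group, and control all homeomorphisms rather than only isometries.

\begin{maintheorem}\label{t.real}
Let $M$ be a closed orientable hyperbolic manifold of dimension $2$ or $3$, and let $P$ be a metrizable profinite group.
\begin{enumerate}
\item There is a solenoid $S$ over $M$ with $\Mod(S)\cong P$.
\item If $M$ is a surface, there is a solenoid $S$ over $M$ with $\Mod(S)\cong P\times\Z$.
\end{enumerate}
In both cases all leaves are simply connected and $\Mod(S,q)$ is trivial for every $q\in S$.
\end{maintheorem}

Taking $P$ trivial in (1) gives a solenoidal surface all of whose homeomorphisms are isotopic to the identity. Taking $P$ trivial in (2) gives one with $\Mod(S)=\Z$ and trivial pointed groups. For that solenoid the injection of Hurder and Lukina has trivial image, whatever the presentation and the base point. Thus pointed groups and deck transformations do not generate $\Mod(S)$ in general.

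There are also constraints.

\begin{maintheorem}\label{t.constr}
Let $S$ be as in Theorem \ref{t.calc}.
\begin{enumerate}
\item Every compact subgroup of $\Mod(S)$ is realized by a group of leafwise isometries, for a hyperbolic metric lifted from some $M_n$.
\item For $k\ge3$, every homomorphism $\SL_k(\Z)\to\Mod(S)$ has relatively compact image. In particular $\Mod(S)$ is never isomorphic to $\SL_k(\Z)$.
\end{enumerate}
\end{maintheorem}

Part (1) extends the Nielsen realization theorem of Markovi\'c and \v Sari\'c \cite{MS} for the baseleaf preserving group of Odden's solenoid. Part (2) adapts an argument of Shalom and Willis \cite{SW}.

The topological input for Theorem \ref{t.calc} holds over any base. Let $X=\varprojlim\G/\G_n$, with base point $\oo$. Then $S=\G\backslash(\tM\times X)$, where $\tM$ is the universal cover, and $p=[z_0,\oo]$ for some $z_0\in\tM$. For $y\in X$, let $\G_n^y$ be the stabilizer of the $n$-th coordinate of $y$. A pair $(h,y)\in\Homeo(\tM)\times X$ is \emph{admissible} if the chains $(h\G_nh^{-1})$ and $(\G_n^y)$ are \emph{interlaced}: each term of either chain contains a term of the other. Such a pair defines a unique homeomorphism $f_{h,y}$ of $S$ with $f_{h,y}[z,\oo]=[h(z),y]$.

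\begin{maintheorem}\label{t.general}
Let $S$ be a solenoid over any closed connected manifold.
\begin{enumerate}
\item Every homeomorphism of $S$ is isotopic to some $f_{h,y}$.
\item The maps $f_{h,y}$ and $f_{h',y'}$ are isotopic if and only if there are $\gamma\in\G$ with $y'=\gamma y$, an integer $n$, and an isotopy $h_t$ from $\gamma h$ to $h'$ such that $h_t\delta h_t^{-1}$ is independent of $t$ for each $\delta\in\G_n$.
\end{enumerate}
The same holds for $\Mod(S,p)$, with $y=y'=\oo$, $\gamma=1$, and all homeomorphisms of $\tM$ fixing $z_0$.
\end{maintheorem}

Rogers and Tollefson \cite{RT} compared homeomorphisms of solenoids with maps of towers up to homotopy, and Rand and Sadun \cite{RS} proved an analogous result for maps of tiling spaces. Theorem \ref{t.general} gives the comparison up to isotopy, by means of the Edwards--Kirby deformation theorem.

\begin{remark}
For a general base, Theorem \ref{t.general} expresses the answer through isotopy classes on the finite covers, and we do not make it more explicit. Nor do we characterize all the non-compact groups that occur in Theorem \ref{t.calc}.
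\end{remark}

The towers of Theorem \ref{t.real} come from the following statement. We write $\ell$ for translation length.

\begin{maintheorem}\label{t.cover}
Let $B$ be the fundamental group of a closed orientable hyperbolic manifold of dimension $2$ or $3$. Let $\psi\colon B\to Q$ and $\kappa\colon Q'\to Q$ be epimorphisms, with $Q$ and $Q'$ finite. Let $W\subset\ker\psi$ be a normal subgroup of $B$, let $1\ne\alpha\in W$, and let $R>0$. Then there are a finite index subgroup $B'\le B$ containing $\alpha$ and a homomorphism $\psi'\colon B'\to Q'$ such that:
\begin{enumerate}
\item[(a)] $\kappa\circ\psi'=\psi$ on $B'$, and $\psi'(\alpha)=1$;
\item[(b)] if $b\in B$ and $q\in Q'$ satisfy $\psi(b)=\kappa(q)$, then $\psi'(b')=q$ for some $b'\in B'\cap bW$;
\item[(c)] every $\beta\in B'$ with $\ell(\beta)\le R$ is conjugate in $B$ to a power of $\alpha$.
\end{enumerate}
\end{maintheorem}

Covers in which one geodesic lifts and all other short geodesics open up were constructed for surfaces by Alvarez, Brum, Mart\'inez, Potrie and Wolff \cite[Theorem C]{ABMP}. Towers of such covers are used in \cite{ABMP} to prescribe the topology of leaves, and we use the same device to remove symmetries. Condition (b) is the additional property that we need. It makes the effect of a short geodesic persist after later covers have opened it up.

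\para{Organization of the paper} Section \ref{s.prelim} fixes notation and lists the results we quote. Section \ref{s.ex} gives examples and explains the idea behind Theorem \ref{t.real}. Theorem \ref{t.general} is proved in Section \ref{s.flat}, and Theorem \ref{t.calc} in Section \ref{s.calc}. Sections \ref{s.towers} and \ref{s.constr} contain the proofs of Theorems \ref{t.real} and \ref{t.constr}. The appendix proves Theorem \ref{t.cover}.

\section{Preliminaries}\label{s.prelim}

\subsection{Solenoids}

\para{Coordinates} Let $\pi_n\colon S\to M_n=\G_n\backslash\tM$ be the projection, and put $\pi=\pi_0$. Let $X_n\subset X$ be the cylinder of points whose $n$-th coordinate is that of $\oo$. The orbit $\G_n\oo$ is dense in $X_n$, and $S=\G_n\backslash(\tM\times X_n)$.

The chain $(\G_n^y)$ presents $S$ with a base point on the leaf of $y$, and interlaced chains have the same inverse limit. For an admissible pair $(h,y)$, the homeomorphism $f_{h,y}$ is the limit of the homeomorphisms $\G_n\backslash\tM\to h\G_nh^{-1}\backslash\tM$. It is determined by its values on the dense leaf of $\oo$. If $h\G_mh^{-1}\subset\G$, then
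\begin{equation}\label{e.formula}
f_{h,y}[z,x]=[h(z),\sigma(x)]\qquad(x\in X_m),
\end{equation}
where $\sigma$ is the continuous map with $\sigma(\delta\oo)=h\delta h^{-1}y$ for $\delta\in\G_m$.

\para{Lifts} The map $\tM\times X\to S$ is a covering with deck group $\G$. Given $f\in\Homeo(S)$ and $x\in X$, we can therefore write $f[z,x]=[h(z),y]$ for all $z$, with $y$ independent of $z$. Lifting $f^{-1}$ shows that $h$ is a homeomorphism. The pair $(h,y)$ is unique up to replacing it by $(\gamma h,\gamma y)$ with $\gamma\in\G$. If $f_t$ is an isotopy and $x$ stays near a given point, the lifts $(h_{t,x},y_x)$ can be chosen continuously in $(t,x)$. The second entry does not depend on $t$, because $X$ is totally disconnected.

\subsection{The completed commensurator}\label{ss.comm}

Suppose that $M$ is hyperbolic. The countable group $C$ consists of the isomorphisms between finite index subgroups of $\G$, two being identified when they agree on a finite index subgroup. It contains $\G$, and each $c\in C$ acts by conjugation on a finite index subgroup of $\G$ as the isomorphism it represents. Hence finite index subgroups of $\G$ have trivial centralizer in $C$.

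Take the finite index subgroups of $\G$ as a basis of identity neighbourhoods in $C$, and let $L$ be the completion (the Belyaev completion, see \cite{RW}). It is a second countable, totally disconnected, locally compact group. It contains $C$ as a dense subgroup and $\hG$ as a compact open subgroup, and $C\cap\hG=\G$. Bars denote closures in $L$. If a subgroup $B\le C$ contains a finite index subgroup of $\G$, then
$$\ov B\text{ is open},\qquad \ov B\cap C=B,\qquad L=\ov B\,C.$$
Finally $X=\hG/K$, and moving the base point to $xK$ replaces $K$ by $xKx^{-1}$.

\subsection{Quoted results}

In the first three statements, $B$ is the fundamental group of a closed orientable hyperbolic manifold $Y$ of dimension $2$ or $3$.

\begin{theorem}\label{q.rigid}
Every isomorphism between finite index subgroups of $B$ is conjugation by a homeomorphism of $\widetilde Y$ (Dehn--Nielsen--Baer, Mostow). A homeomorphism of $Y$ homotopic to the identity is isotopic to it \cite{Epstein,GMT}. Every finite subgroup of $\Out(B)$ is realized by isometries of a hyperbolic metric on $Y$ (\cite{Kerckhoff}, Mostow).
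\end{theorem}

\begin{theorem}\label{q.sep}
Non-conjugate elements of $B$ have non-conjugate images in some finite quotient \cite{Stebe,HWZ}. Every convex cocompact subgroup of $B$ is a retract of a finite index subgroup \cite{Scott,LR,Agol,HW}.
\end{theorem}

Two elements are \emph{commensurable in $B$} if some non-zero powers of them are conjugate in $B$.

\begin{theorem}[{\cite{MO}, see also \cite[Theorem 7.1]{AMS}}]\label{q.inner}
Let $A\le B$ be non-elementary and let $\varphi\colon A\to B$ be a homomorphism. If $\varphi(a)$ and $a$ are commensurable in $B$ for every $a\in A$, then $\varphi$ is conjugation by an element of $B$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.1]{EK}}]\label{q.EK}
Let $U$ and $V$ be open subsets of a manifold, with $Z\subset U$ compact and $D\subset V$ closed in the manifold. There is a compact-open neighbourhood $\mathcal O$ of the inclusion $\iota$ in the space of embeddings of $U$, and a continuous deformation $\Phi_s(\eta)$ through embeddings, defined for $\eta\in\mathcal O$ and $s\in[0,1]$, such that:
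\begin{enumerate}
\item $\Phi_0(\eta)=\eta$, $\Phi_s(\iota)=\iota$, and $\Phi_1(\eta)$ is the identity on $Z$;
\item $\Phi_s(\eta)=\eta$ outside a fixed compact subset of $U$ (so the image does not change);
\item if $\eta$ is the identity on $V\cap U$, then $\Phi_s(\eta)$ is the identity on $D\cap U$.
\end{enumerate}
\end{theorem}

\section{Illustrative examples}\label{s.ex}

\subsection{Towers of regular covers}

If $K$ is normal in $\hG$, an element $uc$ with $u\in\hG$ and $c\in C$ normalizes $K$ exactly when $c$ does. So $\Mod(S)$ is the product of the deck group $\hG/K$ and the image of $\Mod(S,p)$, as in \cite[Theorem 2.16]{HL}. No hypothesis on the leaves is needed. For $K=1$ we recover Odden's theorem, with $\Mod(S)=L$ and $\Mod(S,p)=C$.

\subsection{Non-arithmetic $3$-manifolds}

If $M$ is a non-arithmetic hyperbolic $3$-manifold, then $\G$ has finite index in $C$ by the theorems of Mostow and Margulis. Hence $L$ is compact. By Theorems \ref{t.calc} and \ref{t.real}, the mapping class groups of the solenoids over $M$ are \emph{exactly} the metrizable profinite groups.

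\subsection{Removing a symmetry}

Here is the idea of Section \ref{s.towers} for $P=1$. Suppose the tower has been built up to $\G_n$, and let $c\in C\setminus\G_n$. We find $\alpha$ such that $\alpha$ and $c\alpha c^{-1}$ are not commensurable in $\G_n$. In the next cover $\alpha$ closes up, but no lift of $c\alpha c^{-1}$ does.

If all later covers are independent of a sufficiently deep finite quotient, then $K$ contains an element very close to $\alpha$. It contains no element close to a $\G_n$-conjugate of $c\alpha c^{-1}$. So no element of the coset $\ov{\G_n}\,c$ normalizes $K$. One step thus removes an open set of possible symmetries, and there are only countably many such cosets.

\section{Toolbox for straightening homeomorphisms}\label{s.flat}

In this section $M$ is any closed connected manifold.

\subsection{Flat homeomorphisms}

A family $(f_t)$ of homeomorphisms of $S$ is \emph{flat over} $V\subset M$ if there is an $n$ such that $\pi f_t(a)=\pi f_t(b)$ for all $t$ whenever $\pi_n(a)=\pi_n(b)$ and $\pi(a)\in V$. We call $n$ a \emph{level} of the family. We say \emph{flat} when $V=M$. By \eqref{e.formula}, each $f_{h,y}$ is flat.

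\begin{lemma}\label{l.flat}
Let $f$ be flat of level $n$, and write $f[z,\oo]=[h(z),y]$. Then $h\G_nh^{-1}\subset\G$, the pair $(h,y)$ is admissible, and $f=f_{h,y}$.
\end{lemma}

\begin{proof}
By flatness, $f[z,x]=[h(z),\sigma(x)]$ for $x\in X_n$, where $\sigma\colon X_n\to X$ is continuous and injective. For $\delta\in\G_n$ we have $[\delta z,\delta x]=[z,x]$. It follows that $h\delta h^{-1}\in\G$ and $\sigma(\delta x)=h\delta h^{-1}\sigma(x)$. The group $A=h\G_nh^{-1}$ acts cocompactly on $\tM$, so it has finite index in $\G$. Put $Y=\sigma(X_n)$.

Suppose that $\sigma(x')=\gamma\sigma(x)$ with $\gamma\in\G$. Then $f[h^{-1}\gamma h(z),x']=f[z,x]$. Hence $h^{-1}\gamma h(z)=\delta z$ and $x'=\delta x$ for some $\delta\in\G_n$, and so $\gamma=h\delta h^{-1}\in A$.

The finitely many translates $\gamma Y$, for $\gamma\in\G/A$, are therefore disjoint. They cover $X$ because $f$ is onto. Thus $Y$ is open, and the sets $\sigma(X_j)$ with $j\ge n$ form a neighbourhood basis of $y$. Moreover
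$$h\G_jh^{-1}=\{\gamma\in\G:\gamma y\in\sigma(X_j)\}.$$
The groups $\G_k^y$ have the same description, with the cylinders around $y$ in place of the sets $\sigma(X_j)$. So the two chains are interlaced. Finally $f$ and $f_{h,y}$ agree on a dense leaf.
\end{proof}

\subsection{Making an isotopy flat}

\begin{proposition}\label{p.flat}
Let $T$ be a point or $[0,1]$. Every continuous family $(f_t)_{t\in T}$ in $\Homeo(S)$ can be deformed to a flat family. If $T=[0,1]$ and $f_0,f_1$ are flat, they remain unchanged. If every $f_t$ fixes $p$, this remains true during the deformation.
\end{proposition}

\begin{proof}
Cover $M$ by compact sets $Z_1,\dots,Z_r$, where each $Z_i$ lies in an open ball $U_i$ whose closure lies in a larger ball. Suppose inductively that the family is flat over an open set $V$ containing $Z_1\cup\dots\cup Z_{i-1}$. Choose a compact neighbourhood $D\subset V$ of this union and a compact neighbourhood $Z\subset U_i$ of $Z_i$.

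Identify $U=U_i$ with one of its lifts to $\tM$, so that $\pi^{-1}(U)=U\times X$. Apply Theorem \ref{q.EK} in $\tM$ to $U$, $Z$ and the preimages of $D$ and $V$.

Fix $x_0\in X$. For $x$ near $x_0$, choose continuous lifts $f_t[z,x]=[h_{t,x}(z),y_x]$ and put
$$\eta_{t,x}=h_{t,x_0}^{-1}\circ h_{t,x}|_U.$$
As $x\to x_0$, these embeddings tend to the inclusion, uniformly on $U$ and uniformly in $t$. So there is a cylinder around $x_0$ on which all the $\eta_{t,x}$ lie in $\mathcal O$.

Take this cylinder small enough. Then, by flatness, $h_{t,x}$ and $h_{t,x_0}$ have the same projection to $M$ on $V\cap U$. Since they are close, they coincide there, and $\eta_{t,x}$ is the identity on $V\cap U$. For the same reason $\eta_{t,x}=\iota$ for $t=0,1$ if $f_0$ and $f_1$ are flat.

By compactness, $X$ is partitioned into finitely many clopen blocks, each contained in the cylinder chosen for some \emph{reference point} $x_0$. If $p\in U\times\{x\}$, we make $x$ the reference point of its own block. For $x$ in a block with reference point $x_0$ and $z\in U$, define
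$$f_t^s[z,x]=\bigl[h_{t,x_0}\bigl(\Phi_s(\eta_{t,x})(z)\bigr),\,y_x\bigr].$$
Put $f_t^s=f_t$ outside $\pi^{-1}(U)$. On each plaque $U\times\{x\}$, this precomposes $f_t$ with the compactly supported homeomorphism $\eta_{t,x}^{-1}\Phi_s(\eta_{t,x})$. Hence $f_t^s$ is a homeomorphism of $S$ and depends continuously on $(s,t)$.

Nothing changes over $D$, on the plaque through $p$, or at flat endpoints. For $z\in Z$, the point $\pi f_t^1[z,x]$ is the projection of $h_{t,x_0}(z)$, so it depends only on $t$, $z$ and the block of $x$. The new family is thus flat over $D\cup Z$, which completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{t.general}}

Part (1) follows from Proposition \ref{p.flat}, with $T$ a point, and Lemma \ref{l.flat}.

For (2), note that $f_{h,y}=f_{\gamma h,\gamma y}$. An isotopy $h_t$ as in the statement gives the isotopy $f_{h_t,y'}$, by \eqref{e.formula}.

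Conversely, an isotopy from $f_{h,y}$ to $f_{h',y'}$ can be made flat, of some level $n$, without changing its ends. Lift it as $f_t[z,\oo]=[k_t(z),y]$ with $k_0=h$. For $\delta\in\G_n$, the element $k_t\delta k_t^{-1}$ lies in the discrete group $\G$ by Lemma \ref{l.flat}, so it is independent of $t$. By uniqueness of lifts, $(h',y')=(\gamma k_1,\gamma y)$ for some $\gamma\in\G$. Take $h_t=\gamma k_t$.

In the pointed case we use the deformations that fix $p$, and the unique lifts with $y=\oo$ that fix $z_0$. \qed

\section{Calculation over hyperbolic bases}\label{s.calc}

We now prove Theorem \ref{t.calc}. Write $N=N_L(K)$.

\para{The invariant} Let $(h,y)$ be admissible, with $y=uK$ and $u\in\hG$. Conjugation by $h$ on a deep term of the chain defines an element $c\in C$. Two decreasing sequences of compact open subgroups of $L$ are interlaced exactly when they have the same intersection. So admissibility says that $cKc^{-1}=uKu^{-1}$. Put
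$$\Theta(f_{h,y})=u^{-1}c\,K\in N/K.$$
This does not depend on the choice of $u$. It is unchanged when $(c,u)$ is replaced by $(\gamma c,\gamma u)$ with $\gamma\in\G$. By Theorem \ref{t.general}, we obtain a map $\Theta\colon\Mod(S)\to N/K$.

With $g=u^{-1}c$, formula \eqref{e.formula} becomes
$$f_{h,y}[z,xK]=[h(z),\,cxg^{-1}K]\qquad(x\in\ov{\G_m}).$$
Let $f'$ be a second such map, with data $h',c',g',m'$. Write $u=\gamma x$ with $\gamma\in\G$ and $x\in\ov{\G_{m'}}$. Then
$$f'f_{h,y}[z,K]=[h'\gamma^{-1}h(z),\,c'xg'^{-1}K].$$
The composite is flat, and its invariant is the class of $(c'xg'^{-1})^{-1}c'\gamma^{-1}c=g'g$. Hence $\Theta$ is a homomorphism.

\para{Surjectivity} Write a given $g\in N$ as $u^{-1}c$ with $u\in\hG$ and $c\in C$. Then $cKc^{-1}=uKu^{-1}\subset\hG$. By compactness, $c\G_mc^{-1}\subset\G$ for some $m$. Theorem \ref{q.rigid} gives a homeomorphism $h$ of $\tM$ that induces $c$ on $\G_m$. The pair $(h,uK)$ is admissible, and its invariant is $gK$.

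\para{Injectivity} Suppose that $u^{-1}c\in K$. Then $c\in\hG\cap C=\G$ and $y=c\,\oo$. Replacing $(h,y)$ by $(c^{-1}h,\oo)$, we may assume that $y=\oo$ and that $h$ commutes with some $\G_n$.

Then $h$ descends to a homeomorphism of $M_n$ that is homotopic to the identity, and hence isotopic to it. Lift the isotopy to $\tM$, starting at the identity. It ends at a lift that commutes with $\G_n$. This lift is $h$, because $\G_n$ has trivial centre. So $f_{h,\oo}$ is isotopic to the identity.

\para{Topology} For $u\in N\cap\hG$, let $R_u[z,xK]=[z,xuK]$. Then $\Theta(R_u)=u^{-1}K$. These maps give a continuous section of $\Homeo(S)\to N/K$ over an open subgroup. It remains to prove continuity at the identity.

Let $f$ be close to the identity, and let $F(z,x)$ be the lift of $\pi f[z,x]$ near $z$. Then $f[z,x]=[F(z,x),\sigma(x)]$, where $F$ and $\sigma$ are continuous and $\G$-equivariant. The same argument for $f^{-1}$ shows that $\sigma$ is bijective. An equivariant homeomorphism of $\hG/K$ is right multiplication by some $u\in N\cap\hG$. Here $uK\to K$ as $f$ tends to the identity.

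The map $R_u^{-1}f$ has the equivariant lift $(z,x)\mapsto(F(z,x),x)$ to $\tM\times X$. An isotopy from $R_u^{-1}f$ to a flat map lifts equivariantly, without changing the second coordinate. So it ends at some $f_{h,\oo}$ with $h$ commuting with a term of the chain. Therefore $\Theta(f)=u^{-1}K$, which proves continuity.

\para{The pointed group} By Theorem \ref{t.general}, a pointed class is represented by an admissible pair $(h,\oo)$ with $h(z_0)=z_0$. The map $\chi$ sends it to the commensuration $c$, which lies in $C\cap N$. Every $c\in C\cap N$ occurs, because the homeomorphism given by Theorem \ref{q.rigid} can be isotoped equivariantly to fix $z_0$.

If $c=1$, we found above an isotopy from the identity to $h$ that commutes with $\G_n$. The track of $z_0$ is a loop in $\tM$, so its image in $M_n$ is null-homotopic. Evaluation at a point is a fibration $\Homeo(M_n)\to M_n$. Hence the isotopy can be deformed, with its ends fixed, to one that fixes the point. So $\chi$ is injective. \qed

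\section{Towers with prescribed mapping class group}\label{s.towers}

We prove the two parts of Theorem \ref{t.real} together. In case (1), let $E=\G$. In case (2), let $E=\G\rtimes\Z$ be the fundamental group of the mapping torus of an orientation preserving pseudo-Anosov homeomorphism of $M$. By Thurston's hyperbolization theorem \cite{Otal}, in both cases $E$ is the fundamental group of a closed orientable hyperbolic manifold of dimension $2$ or $3$. Translation lengths will refer to that manifold.

Conjugation on $\G$ embeds $E$ in $C$. Let $\tau\colon E\to E/\G$ be the projection. We construct a tower for which $N_L(K)/K\cong P\times E/\G$.

\subsection{The construction}

Write $P=\varprojlim P_n$ with finite groups $P_n$, epimorphisms $P_{n+1}\to P_n$, and $P_0=1$. Choose a sequence $(j_n,c_n)$ in $\mathbb N\times C$ that takes every value and satisfies $j_n\le n$. We construct inductively:
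\begin{itemize}
\item decreasing finite index subgroups $B_n\le E$;
\item compatible homomorphisms $\psi_n\colon B_n\to P_n$ such that $(\psi_n,\tau)\colon B_n\to P_n\times E/\G$ is onto, with kernel denoted by $\G_n$;
\item decreasing finite index subgroups $W_n\le\G_n$ that are normal in $E$.
\end{itemize}
Start with $B_0=E$ and $W_0=\G_0=\G$. For the step from $n$ to $n+1$, put $j=j_n$ and $c=c_n$.

\medskip\noindent\emph{Step 1. Choosing a geodesic.} Suppose that $c\notin B_j$. The group $A=W_n\cap c^{-1}W_nc$ has finite index in $\G$, and conjugation by $c$ maps it into $B_j$. This homomorphism is not conjugation by any $b\in B_j$, since $b^{-1}c$ would then centralize $A$ and be trivial.

By Theorem \ref{q.inner}, there is an $\alpha\in A$ such that $\alpha$ and $\alpha'=c\alpha c^{-1}$ are not commensurable in $B_j$. Replacing $\alpha$ by a power, we may assume that $\ell(\alpha)>n$. Put $R=\max\{n+1,\ell(\alpha')\}$.

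If $c\in B_j$, take any $\alpha\in W_n$ with $\ell(\alpha)>n$, and put $R=n+1$.

\medskip\noindent\emph{Step 2. Choosing the cover.} Apply Theorem \ref{t.cover} to $B_n$, $\psi_n$, $P_{n+1}\to P_n$, $W_n$, $\alpha$ and $R$. Call the result $(B_{n+1},\psi_{n+1})$. Since $W_n\subset\G$, condition (b) shows that $(\psi_{n+1},\tau)$ is onto and that
\begin{equation}\label{e.lower}
\G_{n+1}W_n=\G_n.
\end{equation}
By (a), $\alpha\in\G_{n+1}$. By (c),
\begin{equation}\label{e.sys}
\ell(\beta)>n\quad\text{for all }1\ne\beta\in B_{n+1}.
\end{equation}
If $c\notin B_j$, then (c) and the inclusion $B_n\subset B_j$ also give
\begin{equation}\label{e.mark}
b\alpha'b^{-1}\notin B_{n+1}\quad\text{for all }b\in B_j.
\end{equation}

\noindent\emph{Step 3. Fixing a finite quotient.} Let $W'_n$ be the intersection of the $E$-conjugates of $\G_{n+1}$. It has finite index in $\G$, since a finitely generated group has finitely many subgroups of each index. For the same reason we can choose a finite index subgroup $W_{n+1}$ of $\G$, normal in $E$, with
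$$W_{n+1}\subset W_n\cap W'_n\cap c^{-1}W'_nc.$$
This completes the induction.

\medskip
By \eqref{e.sys}, the chain $(\G_n)$ does not stabilize. After repeated terms are dropped, it defines a solenoid $S$ over $M$. Put
$$K=\bigcap_n\ov{\G_n},\qquad B_\infty=\bigcap_n\ov{B_n}.$$

\subsection{The normalizer}

\begin{lemma}\label{l.quot}
The group $K$ is normal in $B_\infty$, and $B_\infty/K\cong P\times E/\G$.
\end{lemma}

\begin{proof}
The maps $(\psi_n,\tau)$ extend to compatible continuous epimorphisms $\ov{B_n}\to P_n\times E/\G$ with compact kernels $\ov{\G_n}$. They define a continuous homomorphism $B_\infty\to P\times E/\G$ with kernel $K$. Each fibre is a decreasing intersection of non-empty compact sets, so the homomorphism is onto. It is open because both groups are locally compact and second countable.
\end{proof}

\begin{lemma}\label{l.meet}
For every $n$ and every $\delta\in\G_n$, the group $K$ meets $\delta\,\ov{W_n}$.
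\end{lemma}

\begin{proof}
The groups $W_m$ decrease, so \eqref{e.lower} gives $\G_mW_n=\G_n$ for all $m\ge n$. The compact sets $\ov{\G_m}\cap\delta\,\ov{W_n}$ are thus non-empty and nested.
\end{proof}

\begin{proposition}\label{p.norm}
We have $N_L(K)=B_\infty$.
\end{proposition}

\begin{proof}
Suppose that $g$ normalizes $K$ and that $g\notin\ov{B_j}$ for some $j$. Write $g=bc$ with $b\in\ov{B_j}$ and $c\in C$. Then $c\notin B_j$. Choose $n$ with $(j_n,c_n)=(j,c)$, and let $\alpha$ and $\alpha'$ be the elements chosen at that step.

By Lemma \ref{l.meet}, $K$ contains an element $k=\alpha w$ with $w\in\ov{W_{n+1}}$. By Step 3, $cwc^{-1}\in\ov{W'_n}$. The group $\ov{W'_n}$ is open and normal in $\ov E$, and we can choose $b_0\in B_j\cap b\,\ov{W'_n}$. Then
$$gkg^{-1}=b\,\alpha'\,(cwc^{-1})\,b^{-1}\in b_0\alpha'b_0^{-1}\,\ov{W'_n}.$$
Both $gkg^{-1}$ and $\ov{W'_n}$ lie in $\ov{\G_{n+1}}$. Therefore $b_0\alpha'b_0^{-1}\in\ov{\G_{n+1}}\cap C=\G_{n+1}$, which contradicts \eqref{e.mark}.

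So $N_L(K)\subset B_\infty$. The reverse inclusion is part of Lemma \ref{l.quot}.
\end{proof}

\subsection{Proof of Theorem \ref{t.real}}

Theorem \ref{t.calc}, Proposition \ref{p.norm} and Lemma \ref{l.quot} give $\Mod(S)\cong P\times E/\G$.

Let $q=[z,xK]$ be any point of $S$. By Theorem \ref{t.calc}, $\Mod(S,q)\cong C\cap xB_\infty x^{-1}$. This group contains $\G\cap xKx^{-1}$, the fundamental group of the leaf of $q$.

For each $n$, choose $\gamma_n\in\G\cap x\,\ov{\G_n}$. Then
$$C\cap xB_\infty x^{-1}\subset C\cap\gamma_n\ov{B_n}\gamma_n^{-1}=\gamma_nB_n\gamma_n^{-1}.$$
By \eqref{e.sys}, only the identity lies in all these conjugates. So the pointed group is trivial and the leaf is simply connected. \qed

\section{Constraints on the mapping class group}\label{s.constr}

We prove Theorem \ref{t.constr}. As before, $N=N_L(K)$.

\subsection{Compact subgroups}

Let $G\le N$ be the preimage of a compact subgroup of $N/K$. It is compact, so there are only finitely many groups $g\hG g^{-1}$ with $g\in G$. Their intersection $V$ is open, contains $K$, and is normalized by $G$. Put
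$$A=V\cap C,\qquad V'=GV,\qquad \Lambda=V'\cap C.$$
Then $V'=\Lambda V$, and $A$ is a normal subgroup of finite index in $\Lambda$. Since $A$ has trivial centralizer in $C$, the group $\Lambda$ is the preimage in $\mathrm{Aut}(A)$ of a finite subgroup of $\Out(A)$.

By Theorem \ref{q.rigid}, the action of $A$ on $\tM$ extends to an action of $\Lambda$ by isometries of some hyperbolic metric. This metric descends to $M_n$ for large $n$, because $K\subset V$. Now
$$S=A\backslash(\tM\times V/K)=\Lambda\backslash(\tM\times V'/K).$$
The formula $g\cdot[z,xK]=[z,xg^{-1}K]$ defines an action of $G/K$ on $S$ by leafwise isometries. Choose $\lambda\in\Lambda$ with $u=\lambda g^{-1}\in V$. Then $g$ acts as $f_{\lambda,uK}$, whose invariant is $u^{-1}\lambda K=gK$. This proves (1).

\subsection{Homomorphisms from $\SL_k(\Z)$}

For $g\in L$, put $|g|=\log[\hG:\hG\cap g\hG g^{-1}]$. This function is subadditive and depends only on $\hG g\hG$, so it descends to $N/K$. We use the following consequence of Willis's theory of the scale \cite{Willis} and M\"oller's formula for it \cite{Moller}: if $|g^{m}|=o(|m|)$ as $m\to\pm\infty$, then $g$ normalizes a compact open subgroup. In that case $|g^m|$ is bounded.

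Let $G\le N$ be the preimage of the image of a homomorphism $\SL_k(\Z)\to N/K$, with $k\ge3$. The $m$-th power of an elementary matrix has word length $O(\log|m|)$. If $g\in G$ lifts the image of an elementary matrix, then $|g^m|=O(\log|m|)$, and so $|g^m|$ is bounded. Every element of $\SL_k(\Z)$ is a product of a bounded number of powers of the standard elementary matrices \cite{CK}. Hence $|\cdot|$ is bounded on $G$.

The group $\hG$ has finitely many open subgroups of each index. So $V=\bigcap_{g\in G}g\hG g^{-1}$ is open. It contains $K$ and is normalized by $G$. With $A=V\cap C$, the density of $C$ gives
$$N_L(V)/V\cong N_C(A)/A=\Out(A).$$
The resulting homomorphism $\SL_k(\Z)\to\Out(A)$ has finite image. This follows from \cite{FM} in dimension $2$, and from Mostow rigidity in dimension $3$. Thus $G$ lies in finitely many cosets of $V$, and is relatively compact.

Finally, a countable locally compact group is discrete. If $\Mod(S)$ were isomorphic to $\SL_k(\Z)$, it would be discrete and compact, hence finite. This proves (2). \qed

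\appendix
\section{Covers with one short geodesic}

We prove Theorem \ref{t.cover}. Let $B$ act on $\Hy^d$, with $d=2$ or $3$. We first find a free subgroup with the required properties, and then enlarge it to a subgroup of finite index.

\para{A free subgroup} The group
$$G=\{(bW,q)\in B/W\times Q':\psi(b)=\kappa(q)\}$$
is an extension of $B/W$ with finite kernel, so it is finitely generated. Let $(x_iW,q_i)$, for $1\le i\le r$, be generators.

\begin{lemma}\label{l.free}
There are $y_i\in x_iW$ such that $H=\langle\alpha,y_1,\dots,y_r\rangle$ is free on these generators and convex cocompact, and every $\beta\in H$ with $\ell(\beta)\le R$ is conjugate in $H$ to a power of $\alpha$.
\end{lemma}

\begin{proof}
The non-trivial normal subgroup $W$ has full limit set. So the pairs of fixed points of its elements are dense among pairs of boundary points. Choose $w_i\in W$ whose attracting and repelling points $w_i^\pm$ lie outside $\Fix(\alpha)$, in $2r$ distinct $\langle\alpha\rangle$-orbits.

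The group $\langle\alpha\rangle$ acts properly and cocompactly on $\ov{\Hy^d}\setminus\Fix(\alpha)$. Choose closed half-spaces $D_i^\pm$ that are neighbourhoods of the points $w_i^\pm$. If they are small enough, the half-spaces $\alpha^mD_i^\pm$, with $m\in\Z$, are pairwise at distance greater than $R$.

We have $x_i(w_i^+)\ne w_i^-$. Otherwise discreteness would force $x_i$ to reverse the axis of $w_i$, and $x_i$ would have finite order. Therefore, for large $m$, the element
$$y_i=w_i^m\,x_i\,w_i^m\in x_iW$$
maps the closure of the complement of $D_i^-$ onto a half-space contained in $D_i^+$. Replace $D_i^+$ by this smaller half-space.

Remove the interiors of the $D_i^\pm$ from $(\ov{\Hy^d}\setminus\Fix(\alpha))/\langle\alpha\rangle$, and glue the resulting walls in pairs by the $y_i$. By the Klein--Maskit combination theorem, $H$ is free on the given generators, and the interior of the compact manifold so obtained is $H\backslash\Hy^d$. In particular $H$ is convex cocompact.

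A closed geodesic that avoids the walls represents a power of $\alpha$. One that crosses a wall lifts to a line that meets two distinct lifted walls within one period. Its length is then greater than $R$.
\end{proof}

Define $\psi_H\colon H\to Q'$ by $\psi_H(\alpha)=1$ and $\psi_H(y_i)=q_i$. Then $\kappa\circ\psi_H=\psi$ on $H$, and the map $a\mapsto(aW,\psi_H(a))$ sends $H$ onto $G$.

\para{Passing to finite index} We combine a retraction with conjugacy separability, a standard device (compare \cite{CZ}). By Theorem \ref{q.sep}, there are a finite index subgroup $B_1\le B$ containing $H$ and a retraction $\rho\colon B_1\to H$.

Only finitely many conjugacy classes of $B_1$ have translation length at most $R$. Let $\beta_1,\dots,\beta_s$ represent those that do not meet $H$. Then $\beta_i$ is not conjugate in $B_1$ to $\rho(\beta_i)$.

By Theorem \ref{q.sep}, there is a finite index normal subgroup $J$ of $B_1$ such that $\beta_i$ and $\rho(\beta_i)$ are not conjugate modulo $J$, for every $i$. We may assume that $J\subset\ker\psi$. Replacing $J$ by the intersection of the kernels of all homomorphisms from $B_1$ to the finite group $B_1/J$, we may also assume that $\rho(J)\subset J$. Put
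$$B'=HJ,\qquad\psi'=\psi_H\circ\rho|_{B'}.$$

\para{Conclusion} If $\beta=av$ with $a\in H$ and $v\in J$, then $\rho(\beta)=a\rho(v)$. So
\begin{equation}\label{e.rho}
\rho(\beta)\equiv\beta\pmod J\qquad\text{for all }\beta\in B'.
\end{equation}
It follows that $\kappa\psi'(\beta)=\psi(\rho(\beta))=\psi(\beta)$. Also $\psi'(\alpha)=1$, so (a) holds. Condition (b) holds because $H\subset B'$ maps onto $G$.

Suppose that a $B_1$-conjugate $\beta$ of some $\beta_i$ lies in $B'$. Then $\rho(\beta)$ is conjugate to $\rho(\beta_i)$. By \eqref{e.rho}, $\beta_i$ and $\rho(\beta_i)$ are conjugate modulo $J$, contrary to the choice of $J$. Hence every element of $B'$ of translation length at most $R$ is conjugate into $H$. Lemma \ref{l.free} now gives (c). \qed

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, \emph{The virtual Haken conjecture}, Doc. Math. 18 (2013).

\bibitem{ABMP} S. Alvarez, J. Brum, M. Mart\'inez and R. Potrie, \emph{Topology of leaves for minimal laminations by hyperbolic surfaces}, with an appendix written with M. Wolff, arXiv:1906.10029.

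\bibitem{AMS} Y. Antol\'in, A. Minasyan and A. Sisto, \emph{Commensurating endomorphisms of acylindrically hyperbolic groups and applications}, Groups Geom. Dyn. 10 (2016).

\bibitem{BF} J. Belk and B. Forrest, \emph{Compact aspherical solenoids}, arXiv:1009.5716.

\bibitem{BL} M. Belolipetsky and A. Lubotzky, \emph{Finite groups and hyperbolic manifolds}, Invent. Math. 162 (2005).

\bibitem{BS} E. Bering IV and D. Studenmund, \emph{Topological models of abstract commensurators}, arXiv:2108.10586.

\bibitem{CK} D. Carter and G. Keller, \emph{Bounded elementary generation of $\SL_n(\mathcal O)$}, Amer. J. Math. 105 (1983).

\bibitem{CZ} S. Chagas and P. Zalesskii, \emph{Limit groups are subgroup conjugacy separable}, J. Algebra 461 (2016).

\bibitem{EK} R. Edwards and R. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971).

\bibitem{Epstein} D. B. A. Epstein, \emph{Curves on $2$-manifolds and isotopies}, Acta Math. 115 (1966).

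\bibitem{FM} B. Farb and H. Masur, \emph{Superrigidity and mapping class groups}, Topology 37 (1998).

\bibitem{GMT} D. Gabai, G. R. Meyerhoff and N. Thurston, \emph{Homotopy hyperbolic $3$-manifolds are hyperbolic}, Ann. of Math. 157 (2003).

\bibitem{Greenberg} L. Greenberg, \emph{Maximal groups and signatures}, Ann. of Math. Studies 79 (1974).

\bibitem{HW} F. Haglund and D. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem{HWZ} E. Hamilton, H. Wilton and P. Zalesskii, \emph{Separability of double cosets and conjugacy classes in $3$-manifold groups}, J. Lond. Math. Soc. 87 (2013).

\bibitem{HL} S. Hurder and O. Lukina, \emph{Mapping class groups of solenoidal manifolds}, arXiv:2610.20131.

\bibitem{Kerckhoff} S. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983).

\bibitem{Kojima} S. Kojima, \emph{Isometry transformations of hyperbolic $3$-manifolds}, Topology Appl. 29 (1988).

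\bibitem{LR} D. Long and A. Reid, \emph{Subgroup separability and virtual retractions of groups}, Topology 47 (2008).

\bibitem{MS} V. Markovi\'c and D. \v Sari\'c, \emph{Teichm\"uller mapping class group of the universal hyperbolic solenoid}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem{McCord} M. McCord, \emph{Inverse limit sequences with covering maps}, Trans. Amer. Math. Soc. 114 (1965).

\bibitem{MO} A. Minasyan and D. Osin, \emph{Normal automorphisms of relatively hyperbolic groups}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{Moller} R. M\"oller, \emph{Structure theory of totally disconnected locally compact groups via graphs and permutations}, Canad. J. Math. 54 (2002).

\bibitem{Odden} C. Odden, \emph{The baseleaf preserving mapping class group of the universal hyperbolic solenoid}, Trans. Amer. Math. Soc. 357 (2005).

\bibitem{Otal} J.-P. Otal, \emph{Le th\'eor\`eme d'hyperbolisation pour les vari\'et\'es fibr\'ees de dimension $3$}, Ast\'erisque 235 (1996).

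\bibitem{RS} B. Rand and L. Sadun, \emph{An approximation theorem for maps between tiling spaces}, Discrete Contin. Dyn. Syst. 29 (2011).

\bibitem{RW} C. Reid and P. Wesolek, \emph{Homomorphisms into totally disconnected, locally compact groups with dense image}, Forum Math. 31 (2019).

\bibitem{RT} J. Rogers and J. Tollefson, \emph{Homeomorphisms homotopic to induced homeomorphisms of weak solenoidal spaces}, Colloq. Math. 25 (1972).

\bibitem{Scott} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978).

\bibitem{SW} Y. Shalom and G. Willis, \emph{Commensurated subgroups of arithmetic groups, totally disconnected groups and adelic rigidity}, Geom. Funct. Anal. 23 (2013).

\bibitem{Stebe} P. Stebe, \emph{Conjugacy separability of certain Fuchsian groups}, Trans. Amer. Math. Soc. 163 (1972).

\bibitem{Willis} G. Willis, \emph{The structure of totally disconnected, locally compact groups}, Math. Ann. 300 (1994).

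\end{thebibliography}

\end{document}
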